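\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,mathrsfs,geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\hp}{\boldsymbol p}
\newcommand{\sL}{\mathscr L}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp heat kernel estimates from stable to Gaussian noise]{From Stable to Gaussian Noise: Two-Sided Heat Kernel Estimates and Exact Convergence Rates}
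\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider SDEs driven by multiplicative isotropic $\alpha$-stable noise, with a H\"older noise coefficient and a locally $\beta$-H\"older, possibly unbounded drift. Uniformly on compact subsets of the whole range $1-\beta<\alpha\le2$, we show that the transition density is comparable to a Gaussian kernel plus $2-\alpha$ times the stable kernel. It is also infinitely differentiable in $\alpha$ up to $\alpha=2$. We bound its difference from the density of the limiting diffusion on both sides. For every equation in this class, the total variation distance at time $t\le T$ has exact order $1\wedge(2-\alpha)(1+|\ln t|)$. For dissipative drifts, the distance between invariant measures, with weight $1+|x|^p$, has exact order $(2-\alpha)/(\alpha-p)$. The pointwise comparison previously available was an upper bound, for additive noise and $\alpha>12/7$, with a loss of at least $t^{-1/2}$.
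\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
For $\alpha\in(0,2]$, let $L^{(\alpha)}$ be the L\'evy process in $\R^d$ with $\E\e^{i\xi\cdot L^{(\alpha)}_t}=\e^{-t|\xi|^\alpha}$. It has pure jump paths and heavy tails when $\alpha<2$, whereas $L^{(2)}$ is $\sqrt2$ times a Brownian motion. The equations
\begin{equation}\label{sde}
\dif X^{(\alpha)}_t=b(t,X^{(\alpha)}_t)\,\dif t+\sigma(t,X^{(\alpha)}_{t-})\,\dif L^{(\alpha)}_t
\end{equation}
therefore join a family of jump models to a diffusion. Replacing such a model by the diffusion creates two errors. The rare large jumps are lost, and the spatial scale $t^{1/\alpha}$ is replaced by $t^{1/2}$. This paper determines the size of both.

\subsection{Heat kernel estimates near the Gaussian endpoint}
For a fixed index, two-sided bounds on the density of \eqref{sde} with rough unbounded drift are due to Menozzi and Zhang \cite{MZ} for $\alpha<2$, and to Menozzi, Pesce and Zhang \cite{MPZ} for $\alpha=2$. See also Knopova and Kulik \cite{KK}. The bounds are polynomial in the first case and Gaussian in the second, so their constants cannot be uniform as $\alpha\uparrow2$. For the one-dimensional stable density itself, the coexistence of a Gaussian core and a tail of size $2-\alpha$ goes back to Nagaev and Shkolnik \cite{NS}.

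The closest work to ours is that of Liu, Ren and Wu \cite{LRW}. They treat additive noise and a time-independent, locally H\"older drift. For $\alpha\ge\alpha_0>1$ they prove a uniform polynomial upper bound on the density. For $\alpha\ge\alpha_0>12/7$ they bound the difference of the densities with indices $\alpha$ and $2$ by
\begin{equation}\label{old}
C(2-\alpha)\,t^{-\frac{12-5\alpha}{2\alpha}}\times(\text{a sum of four polynomial kernels}).
\end{equation}
The exponent $\frac{12-5\alpha}{2\alpha}$ is at least $\frac12$.

Theorem \ref{thm:main} improves this in four ways. It covers every $\alpha>1-\beta$, where $\beta$ is the H\"older exponent of the drift. It allows multiplicative noise and time-dependent coefficients. It replaces the power of $t$ in \eqref{old} by a logarithm, which multiplies only a Gaussian term. Finally, it gives lower bounds, valid for every equation in the class, which show that neither the logarithm nor the tail term can be reduced.

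We use the parametrix frozen along a regularized flow, as in \cite{KK,MZ,MPZ,LRW}. Instead of subtracting two parametrix series, we differentiate one series in $\alpha$. Two devices make this efficient. A scaling argument gives sharp bounds on all $\alpha$-derivatives of the frozen kernel (Proposition \ref{prop:frozen}). A weight that obeys an exact product inequality then carries the Gaussian core and the small tail together through the series (Lemma \ref{lem:conv}).

\subsection{Invariant measures as functions of $\alpha$}
For smooth dissipative drifts and additive noise, the rate $2-\alpha$ was proved by Deng, Schilling and Xu \cite{DSX} in the Wasserstein-$1$ distance, and by Deng, Li, Schilling and Xu \cite{DLSX} in total variation. Both papers obtain optimality from the Ornstein--Uhlenbeck example. Jin and Zhang \cite{JZ} prove Wasserstein-$1$ rates for multiplicative noise, including rates between two indices in $(1,2]$. In \cite{LRW} the upper bound is extended to H\"older drifts and weighted total variation, for $\alpha>12/7$. Wu and Zhao \cite{WZ} use Stein's method to obtain total variation rates without regularity or linear growth conditions on the drift.

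Our drifts grow at most linearly, so Theorem \ref{thm:inv} does not contain the result of \cite{WZ}. Its contribution is a two-sided estimate for every equation in our class, with the exact dependence on the weight, together with smoothness in $\alpha$.

\subsection{Conventions and notations}
We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ when also $g\lesssim f$. Constants depend only on the parameter set $\Theta$ below, on orders of differentiation and, in Section \ref{sec:inv}, on the dissipativity constants. They never depend on $\alpha\in[\alpha_0,2]$. Derivatives in $\alpha$ are one-sided at the endpoints. We put $0^0=1$ and
\[
(f\otimes g)(s,t;x,y):=\int_s^t\!\!\int_{\R^d}f(s,r;x,w)\,g(r,t;w,y)\,\dif w\,\dif r .
\]
For a signed measure $\pi$, let $\|\pi\|_{\var}=|\pi|(\R^d)$ and $\|\pi\|_{\var,V}=\int V\dif|\pi|$. Markov kernels act on measures from the right.

\subsection{Outline of paper}
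The results are stated in Section \ref{sec:results}. Section \ref{sec:prelim} treats flows and the convolution inequality, and Section \ref{sec:frozen} treats frozen kernels. The two main theorems are proved in Sections \ref{sec:sde} and \ref{sec:inv}.

\section{Main results}\label{sec:results}

\subsection{Heat kernel estimates}
Fix $\beta\in[0,1]$, $\gamma\in(0,1]$, $\kappa\ge1$, $T\ge1$ and
\[
\alpha_0\in(1-\beta,2),\qquad \Theta:=(d,\alpha_0,\beta,\gamma,\kappa,T).
\]
Let $\bA$ be the convex set of symmetric $d\times d$ matrices with spectrum in $[\kappa^{-1},\kappa]$. The coefficients are Borel functions satisfying, for all $t,x,y$:
\begin{itemize}
\item[$(\mathbf H_b^\beta)$] $\sup_t|b(t,0)|<\infty$ and $|b(t,x)-b(t,y)|\le\kappa(|x-y|^\beta\vee|x-y|)$;
\item[$(\mathbf H_\sigma^\gamma)$] $A(t,x):=(\sigma\sigma^*)(t,x)\in\bA$ and $|\sigma(t,x)-\sigma(t,y)|\le\kappa|x-y|^\gamma$.
\end{itemize}
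When $\beta=0$, the drift need not be continuous.

Let $b_\eps$ be the spatial mollification of $b$ at scale $\eps$, by a fixed smooth probability density supported in the unit ball. Put $b^t(r,\cdot):=b_{(t-r)^{1/\alpha_0}}(r,\cdot)$ for $r<t$. Let $\theta_{s,t}(x)$ be the value at time $t$ of the solution of
\begin{equation}\label{ode}
\dot\varphi_r=b^t(r,\varphi_r),\qquad\varphi_s=x .
\end{equation}
This flow does not depend on $\alpha$. For $\tau>0$ and $z\in\R^d$, define
\begin{gather*}
R_\alpha:=\tau^{1/\alpha}+|z|,\qquad U_\alpha:=\tau^{-1/\alpha}R_\alpha,\qquad
\ell:=1+|\ln\tau|,\qquad\Lambda_\alpha:=\ell+\ln U_\alpha,\\
\varrho_\alpha:=\tau R_\alpha^{-d-\alpha},\qquad
G_{\alpha,\lambda}:=\tau^{-d/\alpha}\exp\big(-\lambda|z|^2/\tau^{2/\alpha}\big),\qquad
\omega_\alpha:=1\wedge\big((2-\alpha)\ell\big),\\
M^{(k)}_{\alpha,\lambda}:=\Lambda_\alpha^k\big(G_{\alpha,\lambda}+(2-\alpha)\varrho_\alpha\big)+k\Lambda_\alpha^{k-1}\varrho_\alpha,\qquad k=0,1,2,\dots
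\end{gather*}
Whenever a point $(s,t;x,y)$ is under discussion, these functions are evaluated at
\[
\tau=t-s,\qquad z=y-\theta_{s,t}(x).
\]
We usually drop the subscript $\alpha$ from $R$, $U$ and $\Lambda$.

\begin{theorem}[Heat kernel estimates]\label{thm:main}
Assume $(\mathbf H_b^\beta)$ and $(\mathbf H_\sigma^\gamma)$. For $\alpha\in[\alpha_0,2]$, equation \eqref{sde} started from $x$ at time $s$ has a unique weak solution, and $X_t^{(\alpha)}$ has a continuous density $\hp^{(\alpha)}(s,t;x,\cdot)$. There are $\lambda,r_0\in(0,1)$ and $C\ge1$ depending only on $\Theta$, and $C_k=C_k(\Theta)$, such that the following hold for all $\alpha\in[\alpha_0,2]$, $0\le s<t\le T$ and $x,y\in\R^d$.

\smallskip\noindent{\rm(i) (uniform two-sided estimates)}
\begin{equation}\label{two}
C^{-1}\big(G_{\alpha,1/\lambda}+(2-\alpha)\varrho_\alpha\big)\le\hp^{(\alpha)}\le C\big(G_{\alpha,\lambda}+(2-\alpha)\varrho_\alpha\big).
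\end{equation}
{\rm(ii) ($\alpha$-smoothness)} The map $\alpha\mapsto\hp^{(\alpha)}(s,t;x,y)$ is in $C^\infty([\alpha_0,2])$, and
\begin{equation}\label{der}
|\p_\alpha^k\hp^{(\alpha)}|\le C_kM^{(k)}_{\alpha,\lambda},\qquad k\ge1 .
\end{equation}
{\rm(iii) (comparison with the diffusion)}
\begin{equation}\label{diff}
C^{-1}(2-\alpha)\varrho_\alpha-C\omega_\alpha G_{2,\lambda}\le\hp^{(\alpha)}-\hp^{(2)}\le C(2-\alpha)\varrho_\alpha+C\omega_\alpha G_{\alpha,\lambda}.
\end{equation}
Moreover,
\begin{equation}\label{diag}
\hp^{(\alpha)}-\hp^{(2)}\ge C^{-1}\omega_\alpha\tau^{-d/\alpha}\qquad\text{if }\tau\le r_0\text{ and }|z|\le r_0\tau^{1/\alpha}.
\end{equation}
\end{theorem}

\begin{corollary}[Distance between laws]\label{cor:tv}
In the same setting, with norms taken in the variable $y$,
\[
\|\hp^{(\alpha)}-\hp^{(2)}\|_{L^1}\asymp1\wedge\big((2-\alpha)(1+|\ln(t-s)|)\big).
\]
Also $\|\hp^{(\alpha)}-\hp^{(\alpha')}\|_{L^1}\lesssim|\alpha-\alpha'|\,\ell$ for $\alpha,\alpha'\in[\alpha_0,2]$, and for every $n\ge1$,
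\[
\Big\|\hp^{(\alpha)}-\sum_{k=0}^{n}\frac{(\alpha-2)^k}{k!}\,\p_a^k\hp^{(a)}\big|_{a=2}\Big\|_{L^1}\le C_n\big((2-\alpha)\ell\big)^{n+1}.
\]
\end{corollary}

\begin{remark}
Since $G_{\alpha,\lambda}\lesssim\varrho_\alpha$, estimate \eqref{diff} implies
\[
|\hp^{(\alpha)}-\hp^{(2)}|\lesssim(2-\alpha)(1+|\ln\tau|)(\varrho_\alpha+\varrho_2).
\]
For $\alpha\ge1$ the flow of $b_1$, used in \cite{LRW}, may replace $\theta$ here by Lemma \ref{lem:flow}(c). So this consequence already contains \eqref{old}.
\end{remark}

\begin{remark}
The condition $\alpha+\beta>1$ cannot be weakened. Weak uniqueness may fail when $\alpha+\beta<1$ \cite{TTW}. When $\alpha+\beta=1$, the heat kernel may vanish at a point for all times \cite{KMS}, which is incompatible with \eqref{two}.
\end{remark}

\subsection{$\alpha$-dependence of invariant measures}
Now let $b$ and $\sigma$ be independent of time, take $T=2$, and assume:
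\begin{itemize}
\item[$(\mathbf H_b^{\rm diss})$] $\la x,b(x)\ra\le-c_0|x|^2+c_1$ for some $c_0,c_1>0$ and all $x$.
\end{itemize}
Put $V_p(x)=1+|x|^p$.

\begin{theorem}[Exact convergence rate]\label{thm:inv}
Assume $(\mathbf H_b^\beta)$, $(\mathbf H_\sigma^\gamma)$ and $(\mathbf H_b^{\rm diss})$. For each $\alpha\in[\alpha_0,2]$ there is a unique invariant probability measure $\mu^{(\alpha)}$. There is $C=C(\Theta,c_0,c_1)$ with the following properties.

\smallskip\noindent{\rm(i)} For $\alpha\in[\alpha_0,2)$ and $0\le p<\alpha$,
\[
C^{-1}\,\frac{2-\alpha}{\alpha-p}\le\|\mu^{(\alpha)}-\mu^{(2)}\|_{\var,V_p}\le C\,\frac{2-\alpha}{\alpha-p}.
\]
{\rm(ii)} For $\alpha\in[\alpha_0,2)$, $\alpha_0/2\le p<\alpha$, $t\ge1$ and $x\in\R^d$,
\[
\|\Law X^{(\alpha)}_t(x)-\Law X^{(2)}_t(x)\|_{\var,V_p}\le C(2-\alpha)\Big(V_p(x)+\frac1{\alpha-p}\Big).
\]
{\rm(iii)} For $0<p<\alpha_0$, the map $\alpha\mapsto\mu^{(\alpha)}$ is $C^\infty$ on $[\alpha_0,2]$ in the norm $\|\cdot\|_{\var,V_p}$. Its derivative at $\alpha=2$ is never zero.
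\end{theorem}

\begin{remark}
No equation in this class converges faster than $2-\alpha$ in total variation. Part (i) also shows that the constant in the weighted estimate of \cite{LRW} must blow up as $\alpha\downarrow p$. That estimate is uniform on $[\alpha_0,2]$ only for $p<\alpha_0$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Generators and L\'evy measures}
For $\alpha<2$, the L\'evy measure of $L^{(\alpha)}$ is
\begin{equation}\label{levy}
\nu^{(\alpha)}(\dif h)=\frac{\mathcal C(d,\alpha)}{|h|^{d+\alpha}}\dif h,\qquad
\mathcal C(d,\alpha)=\frac{\alpha2^{\alpha-1}\Gamma(\frac{d+\alpha}2)}{\pi^{d/2}\Gamma(1-\frac\alpha2)}\asymp2-\alpha .
\end{equation}
For $B\in\bA$, let $\Delta_B^{\alpha/2}$ be the operator with symbol $-\la B\xi,\xi\ra^{\alpha/2}$. It equals $\operatorname{tr}(B\nabla^2)$ for $\alpha=2$. For $\alpha<2$ and $B=\sigma\sigma^*$,
\[
\Delta_B^{\alpha/2}f(x)=\frac12\int\big(f(x+\sigma h)+f(x-\sigma h)-2f(x)\big)\nu^{(\alpha)}(\dif h).
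\]
The generator of \eqref{sde} is $\sL_t=\Delta^{\alpha/2}_{A(t,x)}+b(t,x)\cdot\nabla$.

\subsection{Regularized flows}
Let $\vartheta_t$ be the map that sends the value at time $t$ of a solution of $\dot\varphi_r=b_1(r,\varphi_r)$ to its value at time $0$. Since $b_1$ is Lipschitz in space, $\vartheta_t$ is bi-Lipschitz, uniformly for $t\le T$. The next lemma is a variant of the flow estimates in \cite{MZ,MPZ}.

\begin{lemma}\label{lem:flow}
Let $0\le s<r<t\le T$.
\begin{itemize}
\item[(a)] $\theta_{s,t}$ is a $C^1$-diffeomorphism. It and its inverse have Lipschitz constant at most $\exp(C\tau^{(\alpha_0+\beta-1)/\alpha_0})$.
\item[(b)] $|\theta_{r,t}(\theta_{s,r}(x))-\theta_{s,t}(x)|\lesssim\tau^{1/\alpha}$.
\item[(c)] If $\alpha\ge1$, then $\tau^{1/\alpha}+|\vartheta_t(y)-\vartheta_s(x)|\asymp R$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\eps\le T^{1/\alpha_0}$ we have $|b_\eps-b|\lesssim\eps^\beta$ and $|\nabla b_\eps|\lesssim\eps^{\beta-1}$. Hence
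\[
\int_s^t\|\nabla b^t(v,\cdot)\|_\infty\,\dif v\lesssim\tau^{(\alpha_0+\beta-1)/\alpha_0}.
\]
Thus \eqref{ode} is well posed in both time directions, and Gronwall's lemma gives (a).

On $[s,r)$ we have $|b^t-b^r|\lesssim\tau^{\beta/\alpha_0}$. The solution of \eqref{ode} therefore satisfies $|\varphi_r-\theta_{s,r}(x)|\lesssim\tau^{1+\beta/\alpha_0}\lesssim\tau^{1/\alpha}$. Since $\theta_{s,t}(x)=\theta_{r,t}(\varphi_r)$, (b) follows from (a).

Finally, $|b^t-b_1|\lesssim1$ gives $|\theta_{s,t}(x)-\vartheta_t^{-1}(\vartheta_s(x))|\lesssim\tau$. For $\alpha\ge1$ we have $\tau\lesssim\tau^{1/\alpha}$, and (c) follows.
\end{proof}

\subsection{A weighted convolution inequality}
Set
\[
\eta:=\min\{\gamma,\ \alpha_0/4,\ \alpha_0+\beta-1\}.
\]
For $\eps\in(0,\eta/8]$ and a number $\lambda_1>0$ to be chosen, define
\begin{gather*}
D:=\tau^{-2/\alpha}|\vartheta_t(y)-\vartheta_s(x)|^2,\qquad
W_\eps:=\max\big\{\e^{-\lambda_1D},\ 1\wedge(2(2-\alpha)+\eps)\big\},\\
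K_\eps(s,t;x,y):=\tau^{-\eta/\alpha}(R\wedge1)^\eta\,U^\eps\varrho_\alpha W_\eps .
\end{gather*}
Note that $W_\eps\equiv1$ for $\alpha\le3/2$. Truncated factors of the type $(R\wedge1)^\eta$ appear in \cite{KK}, and the second half of the next proof is the usual 3P argument \cite{BJ}.

\begin{lemma}\label{lem:conv}
With constants independent of $\eps$ and $\lambda_1$, we have $\int K_\eps(s,t;x,y)\dif y\lesssim1$ and
\[
\int_{\R^d}K_\eps(s,r;x,w)K_\eps(r,t;w,y)\,\dif w\lesssim K_\eps(s,t;x,y),\qquad s<r<t .
\]
\end{lemma}

\begin{proof}
Subscripts $1$ and $2$ refer to $(s,r;x,w)$ and $(r,t;w,y)$. Since $\alpha\le2$, we have $\tau_1^{2/\alpha}+\tau_2^{2/\alpha}\le\tau^{2/\alpha}$. The Cauchy--Schwarz inequality then gives $D\le D_1+D_2$. Both entries of the maximum defining $W_\eps$ are at most $1$, so
\[
W_{\eps,1}W_{\eps,2}\le W_\eps .
\]

It remains to treat
\[
J:=K_\eps/W_\eps=\tau^{1-(\eta+\eps)/\alpha}(R\wedge1)^\eta R^{\eps-d-\alpha}.
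\]
We have $J\le\tau^{-d/\alpha}U^{\eta+\eps-d-\alpha}$ and $\eta+\eps\le\alpha_0/2$. By Lemma \ref{lem:flow}(a), the integral of $J$ in either space variable is bounded.

As a function of the pair $(\tau,R)$, $J$ increases in $\tau$ and decreases in $R$. Replacing $R$ by $cR$ with $c\le1$ multiplies it by at most $c^{-d-2}$. Lemma \ref{lem:flow}(a),(b) gives $R\lesssim R_1\vee R_2$, and hence $J_1\wedge J_2\lesssim J$. Therefore $J_1J_2\lesssim J\,(J_1+J_2)$, and we integrate in $w$.
\end{proof}

\section{Frozen heat kernels: uniform estimates and $\alpha$-derivatives}\label{sec:frozen}

Let $v\mapsto B_v$ be any measurable map from $[0,1]$ to $\bA$, independent of $\alpha$. Put
\[
\psi_\alpha(\xi):=\int_0^1\la B_v\xi,\xi\ra^{\alpha/2}\dif v,\qquad
g^{(\alpha)}(\tau,z):=(2\pi)^{-d}\int_{\R^d}\e^{i\xi\cdot z-\tau\psi_\alpha(\xi)}\dif\xi .
\]
All constants in this section are independent of the path $(B_v)$.

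\begin{proposition}\label{prop:frozen}
Let $\lambda_0=1/(32\kappa)$. For $j,k\ge0$, $B,B'\in\bA$, $\tau>0$ and $z\in\R^d$,
\begin{align}
|\p_\alpha^k\nabla^jg^{(\alpha)}(\tau,z)|&\lesssim R^{-j}M^{(k)}_{\alpha,\lambda_0}(\tau,z),\label{fr1}\\
\big|\p_\alpha^k\big[(\Delta_B^{\alpha/2}-\Delta_{B'}^{\alpha/2})g^{(\alpha)}\big](\tau,z)\big|&\lesssim|B-B'|\,\tau^{-1}M^{(k)}_{\alpha,\lambda_0}(\tau,z).\label{fr2}
\end{align}
\end{proposition}

\begin{proof}
Let $F(\tau,\alpha,z)$ be either a spatial derivative $\p^{\mathbf j}g^{(\alpha)}$ of order $j$, or
\[
\tau|B-B'|^{-1}(\Delta_B^{\alpha/2}-\Delta_{B'}^{\alpha/2})g^{(\alpha)}\qquad(B\ne B'),
\]
in which case we set $j=0$. Put $H=F/\tau$. By homogeneity of the symbols, for every $r>0$,
\begin{equation}\label{scale}
F(\tau,\alpha,z)=\tau r^{-d-j-\alpha}H(\tau r^{-\alpha},\alpha,z/r).
\end{equation}

\smallskip\noindent{\bf(Step 1)} We claim that every derivative $\p_h^n\p_\alpha^kH(h,\alpha,w)$ is bounded, for $\alpha\in[\alpha_0,2]$ and $(h,w)$ in
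\[
\Omega:=\{(h,w):\ 0<h\le1,\ |w|\le1,\ \text{and either }h\ge\tfrac14\text{ or }|w|\ge\tfrac12\}.
\]
Let $\phi_\alpha(\xi)=|B-B'|^{-1}(\la B\xi,\xi\ra^{\alpha/2}-\la B'\xi,\xi\ra^{\alpha/2})$. Writing this difference as an integral along the segment from $B'$ to $B$, we get, for $\xi\neq0$ and every multi-index $\mathbf n$,
\begin{equation}\label{symb}
|\p_\xi^{\mathbf n}\p_\alpha^k\psi_\alpha|+|\p_\xi^{\mathbf n}\p_\alpha^k\phi_\alpha|\lesssim|\xi|^{\alpha-|\mathbf n|}(1+|\ln|\xi||)^k,\qquad\psi_\alpha\gtrsim|\xi|^\alpha .
\end{equation}
For $h\ge1/4$, the claim follows by differentiating the Fourier integral.

Suppose $|w|\ge1/2$. The inverse Fourier transform of a polynomial is supported at the origin. So, away from the origin, $H$ is the inverse Fourier transform of
\[
\mathfrak s=(i\xi)^{\mathbf j}\frac{\e^{-h\psi_\alpha}-1}{h}=-(i\xi)^{\mathbf j}\psi_\alpha\int_0^1\e^{-vh\psi_\alpha}\dif v,
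\qquad\text{respectively}\quad\mathfrak s=-\phi_\alpha\e^{-h\psi_\alpha}.
\]
The functions $u\mapsto u^i\e^{-cu}$, $i\ge0$, are bounded on $[0,\infty)$. Hence \eqref{symb} gives, uniformly in $h$,
\[
|\p_\xi^{\mathbf n}\p_h^n\p_\alpha^k\mathfrak s|\lesssim|\xi|^{j+(n+1)\alpha-|\mathbf n|}(1+|\ln|\xi||)^k\lesssim|\xi|^{-|\mathbf n|}(1+|\xi|)^{j+2n+3}.
\]
Take $\varphi\in C_c^\infty(\R^d)$ equal to $1$ near $0$, and an integer $N$ with $2N>d+j+2n+3$. Then
\[
(2\pi)^dH=\int\e^{i\xi\cdot w}\varphi\mathfrak s\,\dif\xi+|w|^{-2N}\int\e^{i\xi\cdot w}(-\Delta_\xi)^N\big((1-\varphi)\mathfrak s\big)\dif\xi .
\]
After applying $\p_h^n\p_\alpha^k$, both integrands have fixed integrable majorants. This proves the claim.

\smallskip\noindent{\bf(Step 2)} Differentiate \eqref{scale} in $\alpha$ with $r$ fixed, and only afterwards choose $r=R_\alpha(\tau,z)$. Then $h=\tau r^{-\alpha}=U^{-\alpha}$ and $w=z/r$ satisfy $h^{1/\alpha}+|w|=1$, so $(h,w)\in\Omega$. With $\mathcal E=1+h\p_h$, we obtain
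\[
\p_\alpha^kF=R^{-j}\varrho_\alpha\,\big[(\p_\alpha-(\ln r)\mathcal E)^kH\big](h,\alpha,w).
\]
Since $|\ln r|\lesssim\Lambda$, Step 1 gives
\[
|\p_\alpha^kF|\lesssim R^{-j}\varrho_\alpha\big(\Lambda^k|\mathcal E^kH(h,\alpha,w)|+k\Lambda^{k-1}\big).
\]
Step 1 also gives $|\mathcal E^kH(h,\alpha,w)|\le|\mathcal E^kH(h,2,w)|+C(2-\alpha)$.

Now $g^{(2)}(h,\cdot)$ is the centred Gaussian density with covariance $2h\int_0^1B_v\dif v$. So for some $N'=N'(d,j,k)$, on $\Omega$,
\[
|\mathcal E^kH(h,2,w)|\lesssim h^{-N'}\e^{-|w|^2/(4\kappa h)}\lesssim\e^{-\lambda_0/h}=\e^{-\lambda_0U^\alpha}.
\]
The derivative of $\e^{-\lambda_0U^a}$ in $a$ is bounded for $U\ge1$ and $a\in[\alpha_0,2]$. Hence $\e^{-\lambda_0U^\alpha}\le\e^{-\lambda_0U^2}+C(2-\alpha)$. As $\varrho_\alpha\e^{-\lambda_0U^2}\le G_{\alpha,\lambda_0}$, the proof is complete.
\end{proof}

\begin{lemma}\label{lem:pos}
$g^{(\alpha)}(1,\cdot)$ is a probability density. For each $N$ there is $c_N>0$ such that $g^{(\alpha)}(1,u)\ge c_N$ for $|u|\le N$ and $\alpha\in[\alpha_0,2]$.
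\end{lemma}

\begin{proof}
Let $S$ be the subordinator with $\E\e^{-aS_v}=\e^{-va^{\alpha/2}}$, so that $S_v=v$ when $\alpha=2$. Comparing Fourier transforms, $g^{(\alpha)}(1,\cdot)$ is the expectation of the centred Gaussian density with covariance $2\int_0^1B_v\dif S_v$. The spectrum of this matrix lies in $[2S_1/\kappa,2\kappa S_1]$. The law of $S_1$ on $(0,\infty)$ is weakly continuous in $\alpha\in[\alpha_0,2]$. These laws therefore all give mass at least $1/2$ to one compact subset of $(0,\infty)$, and the bound follows.
\end{proof}

\begin{remark}
It is asked in \cite{LRW} whether the comparison of the derivatives of $g^{(\alpha)}$ and $g^{(2)}$ requires diagonal matrices $B_v$. It does not. For every $j$,
\[
|\nabla^jg^{(\alpha)}-\nabla^jg^{(2)}|\lesssim(2-\alpha)\ell\,(R_\alpha^{-j}\varrho_\alpha+R_2^{-j}\varrho_2).
\]
If $(2-\alpha)\ell\ge1$, use \eqref{fr1} with $k=0$. Otherwise integrate \eqref{fr1} with $k=1$, exactly as in Step 1 of Section \ref{ss:diff}.
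\end{remark}

\section{Densities of SDEs: Proof of Theorem \ref{thm:main}}\label{sec:sde}

\subsection{The parametrix series and its derivatives}
Given $(t,y)$, let $\chi_r=\chi^{t,y}_r:=\theta_{r,t}^{-1}(y)$. Thus $\dot\chi_r=b^t(r,\chi_r)$ and $\chi_t=y$. Put $\zeta=x-\chi_s$, so that $|\zeta|\asymp|z|$. Let $g^{(\alpha)}$ be the kernel of Section \ref{sec:frozen} for $B_v=A(s+v\tau,\chi_{s+v\tau})$, and define
\begin{align*}
\hp_0(s,t;x,y)&:=g^{(\alpha)}(\tau,\zeta)=(2\pi)^{-d}\int\exp\Big(i\xi\cdot(x-\chi_s)-\int_s^t\la A(r,\chi_r)\xi,\xi\ra^{\alpha/2}\dif r\Big)\dif\xi,\\
q_0(s,t;x,y)&:=\Big[\big(b(s,x)-b^t(s,\chi_s)\big)\cdot\nabla g^{(\alpha)}+\big(\Delta^{\alpha/2}_{A(s,x)}-\Delta^{\alpha/2}_{A(s,\chi_s)}\big)g^{(\alpha)}\Big](\tau,\zeta).
\end{align*}
The Fourier formula shows that $\hp_0$ is locally Lipschitz in $s<t$, and that
\begin{equation}\label{back}
(\p_s+\sL_s)\hp_0(\cdot,t;\cdot,y)=q_0(\cdot,t;\cdot,y)\quad\text{for a.e. }s.
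\end{equation}

\begin{lemma}\label{lem:series}
The series $\hp:=\sum_{n\ge0}\hp_0\otimes q_0^{\otimes n}$ converges absolutely and is $C^\infty$ in $\alpha\in[\alpha_0,2]$. There is $\lambda=\lambda(\Theta)>0$ such that, for all $k\ge0$,
\begin{equation}\label{rem}
|\p_\alpha^k\hp_0|\lesssim M^{(k)}_{\alpha,\lambda},\qquad|\p_\alpha^k(\hp-\hp_0)|\lesssim(R\wedge1)^\eta M^{(k)}_{\alpha,\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
{\bf(Step 1)} We have
\[
|A(s,x)-A(s,\chi_s)|\lesssim(R\wedge1)^\eta,\qquad|b(s,x)-b^t(s,\chi_s)|\lesssim R^\beta+R .
\]
By the choice of $\eta$,
\[
R^{-1}(R^\beta+R)\lesssim\tau^{-1}\tau^{(\alpha+\beta-1)/\alpha}\lesssim\tau^{-1}(R\wedge1)^\eta .
\]
Neither $\chi$ nor $(B_v)$ depends on $\alpha$. So Proposition \ref{prop:frozen} and $|\zeta|\asymp|z|$ give, for some $\lambda'=\lambda'(\Theta)>0$,
\begin{equation}\label{in0}
|\p_\alpha^k\hp_0|\lesssim M^{(k)}_{\alpha,\lambda'},\qquad|\p_\alpha^kq_0|\lesssim\tau^{-1}(R\wedge1)^\eta M^{(k)}_{\alpha,\lambda'}.
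\end{equation}

If $\alpha>3/2$, then $1+D\asymp U^2$ by Lemma \ref{lem:flow}(c). Otherwise $W_\eps=1\le2(2-\alpha)$. We can therefore fix $\lambda_1$, and then $\lambda\in(0,\lambda']$, depending only on $\Theta$, so that
\begin{equation}\label{W}
G_{\alpha,\lambda'}+(2-\alpha+\eps)\varrho_\alpha\lesssim\varrho_\alpha W_\eps\lesssim G_{\alpha,\lambda}+(2-\alpha+\eps)\varrho_\alpha .
\end{equation}
Next, $(\eps\Lambda)^i\le i!\,\e^{\eps\Lambda}\lesssim i!\,\tau^{-\eps}U^\eps$. Together with \eqref{W}, this gives
\[
\eps^kM^{(k)}_{\alpha,\lambda'}\lesssim\tau^{-\eps}U^\eps\varrho_\alpha W_\eps .
\]
Put $m=\eta/\alpha-\eps\in[\eta/4,1]$. Since $\tau^{-\eta/\alpha}(R\wedge1)^\eta\gtrsim1$, \eqref{in0} becomes
\begin{equation}\label{in1}
\eps^k|\p_\alpha^k\hp_0|\le C_k\tau^{-\eps}K_\eps,\qquad\eps^k|\p_\alpha^kq_0|\le C_k\tau^{m-1}K_\eps ,
\end{equation}
where $C_k$ does not depend on $\eps$ and may be taken increasing in $k$.

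\smallskip\noindent{\bf(Step 2)} The integrand of $\hp_0\otimes q_0^{\otimes n}$ has $n+1$ factors. Its $k$-th derivative in $\alpha$ is a sum of $(n+1)^k$ products, each carrying $k$ derivatives in total. Apply \eqref{in1}, Lemma \ref{lem:conv} and the Beta integral. The integral of the absolute value of this derivative, multiplied by $\eps^k$, is at most
\[
(n+1)^k(CC_k)^{n+1}\frac{\Gamma(1-\eps)\Gamma(m)^n}{\Gamma(1-\eps+nm)}\,\tau^{nm-\eps}K_\eps .
\]
Since $m\in[\eta/4,1]$, the sum over $n\ge1$ is $\lesssim\tau^{m-\eps}K_\eps$, uniformly in $\eps$ and $\alpha$.

To justify differentiation, fix $(s,t;x,y)$ and $\eps$. View the series as one integral $\int F_\alpha$, over $n$ and all intermediate variables. We have just shown that $\sup_\alpha\int|\p_\alpha^kF_\alpha|<\infty$ for every $k$. Since
\[
\sup_\alpha|\p_\alpha^kF_\alpha|\le|\p_\alpha^kF_\alpha|\big|_{\alpha=2}+\int_{\alpha_0}^2|\p_\alpha^{k+1}F_\alpha|\,\dif\alpha ,
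\]
the left side is integrable, and dominated convergence applies. Using \eqref{W}, we conclude that
\[
|\p_\alpha^k(\hp-\hp_0)|\lesssim\eps^{-k}\tau^{-2\eps}U^\eps(R\wedge1)^\eta\big(G_{\alpha,\lambda}+(2-\alpha+\eps)\varrho_\alpha\big).
\]
This holds at each point for every $\eps\in(0,\eta/8]$. For $k=0$, let $\eps\downarrow0$. For $k\ge1$, take $\eps=\eta/(8\Lambda)$, so that $\tau^{-2\eps}U^\eps\lesssim1$.
\end{proof}

\subsection{Identification with the density}
Here $\alpha$ and $\eps$ are fixed.

\begin{lemma}\label{lem:id}
Equation \eqref{sde} is weakly well posed, its solution is strong Markov, and $\hp(s,t;x,\cdot)$ is a continuous version of its transition density.
\end{lemma}

\begin{proof}
{\bf(Step 1)} Fix $t$ and $f\in C_c(\R^d)$, and put $\Phi(r,w)=\int\hp_0(r,t;w,y)f(y)\dif y$. This function is bounded, because $\hp_0\lesssim\varrho_\alpha$. We show that $\Phi(r,\cdot)\to f$ locally uniformly as $r\uparrow t$.

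Let $h=t-r$, and substitute $y=y_u:=\theta_{r,t}(w-h^{1/\alpha}u)$. Then
\[
\Phi(r,w)=\int g_u(1,u)\,f(y_u)\det\nabla\theta_{r,t}(w-h^{1/\alpha}u)\,\dif u,
\]
where $g_u$ is built from $B_v=A(r+vh,\chi^{t,y_u}_{r+vh})$. Let $\bar g$ be the kernel built from $\bar B_v=A(r+vh,w)$, which does not depend on $u$. Uniformly for bounded $(w,u)$, the determinant tends to $1$, $y_u\to w$, and $\sup_v|B_v-\bar B_v|\to0$. The Fourier formula then gives $g_u(1,u)-\bar g(1,u)\to0$. Both kernels are $\lesssim(1+|u|)^{-d-\alpha}$, and $\bar g(1,\cdot)$ has integral one. The convergence follows.

\smallskip\noindent{\bf(Step 2)} Let $X$ be any weak solution started from $(s,x)$, and let $\pi_r$ be the law of $X_r$. On $[s,t']$ with $t'<t$, the function $\Phi$ has bounded spatial derivatives of all orders, and they are Lipschitz in time. It\^o's formula and \eqref{back} give
\[
\E\Phi(t',X_{t'})=\Phi(s,x)+\E\int_s^{t'}\!\!\int q_0(r,t;X_r,y)f(y)\,\dif y\,\dif r .
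\]
The inner integral is $O((t-r)^{m-1})$ by \eqref{in1}, and $X_{t-}=X_t$ almost surely. Letting $t'\uparrow t$, we find that $\pi_t$ has density
\[
\hp_0(s,t;x,y)+\int_s^t\!\!\int\pi_r(\dif w)\,q_0(r,t;w,y)\,\dif r .
\]
Iterate this identity. The remainder containing $q_0^{\otimes n}$ has $L^1$-norm at most $(C\Gamma(m)\tau^m)^n/\Gamma(nm+1)$, which tends to $0$. Hence $\pi_t$ has density $\hp(s,t;x,\cdot)$. The one-dimensional marginals are thus determined for every starting point. Weak uniqueness and the strong Markov property follow by the usual conditioning argument \cite[Theorem 4.4.2]{EK}.

\smallskip\noindent{\bf(Step 3)} For existence, mollify $b$ and $\sigma$ in space at small scales. This gives Lipschitz coefficients satisfying our hypotheses with $2\kappa$ in place of $\kappa$. The corresponding solutions are tight, by linear growth. By Step 2, their marginals at time $r$ have densities at most $C(r-s)^{-d/\alpha}$, and so do the marginals of any limit point. The mollified drifts converge in $L^1_{\rm loc}$ and are locally uniformly bounded, while the mollified noise coefficients converge uniformly. The density bound therefore allows us to pass to the limit in the martingale problem.

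Finally, $\hp=\hp_0+\hp\otimes q_0$, and both $\hp_0$ and $q_0$ are continuous in $y$. For fixed $r<t$ the function $q_0(r,t;\cdot,\cdot)$ is bounded, so $\int\hp(s,r;x,w)q_0(r,t;w,y)\dif w$ is continuous in $y$. By Lemma \ref{lem:conv}, it is bounded by $C(r-s)^{-\eps}(t-r)^{m-1}\tau^{-d/\alpha}$. Hence $\hp$ is continuous in $y$.
\end{proof}

From now on $\hp^{(\alpha)}=\hp$. Lemmas \ref{lem:series} and \ref{lem:id} prove part (ii) of Theorem \ref{thm:main} and the upper bound in \eqref{two}.

\subsection{Lower bounds}
We use the classical one-jump and chaining arguments, keeping track of $\alpha$. By continuity, it suffices to prove each bound for almost every $y$.

\smallskip\noindent{\bf(Step 1)} By Lemma \ref{lem:pos} and \eqref{rem}, for each $N$ there are $\tau_N,c_N>0$ such that
\begin{equation}\label{near}
\hp^{(\alpha)}\ge c_N\tau^{-d/\alpha}\qquad\text{if }U\le N\text{ and }\tau\le\tau_N .
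\end{equation}
Indeed, in this region $|\hp^{(\alpha)}-\hp_0|\lesssim(N\tau^{1/2})^\eta\tau^{-d/\alpha}$ for $\tau\le1$.

\smallskip\noindent{\bf(Step 2)} For $\alpha<2$, we prove
\begin{equation}\label{jump}
\hp^{(\alpha)}\gtrsim(2-\alpha)\varrho_\alpha .
\end{equation}
Let $\mathsf T$ be the first time after $s$ at which $L^{(\alpha)}$ has a jump larger than $N\tau^{1/\alpha}$. By \eqref{levy} and the upper bound in \eqref{two}, for $r\in(s,t]$,
\[
\bP(\mathsf T\le t)+\bP\big(|X_r-\theta_{s,r}(x)|>N\tau^{1/\alpha}\big)\lesssim N^{-\alpha_0}.
\]
Fix $N\ge1$ so that the left side is at most $1/2$. The strong Markov property at $\mathsf T$ and the compensation formula give, for a.e. $y$,
\[
\hp^{(\alpha)}(s,t;x,y)\ge\int_s^{s+\tau/2}\E\Big[\mathbf 1_{\mathsf T\ge r}\int_{|h|>N\tau^{1/\alpha}}\hp^{(\alpha)}\big(r,t;X_r+\sigma(r,X_r)h,y\big)\nu^{(\alpha)}(\dif h)\Big]\dif r .
\]
Restrict the expectation to the event $|X_r-\theta_{s,r}(x)|\le N\tau^{1/\alpha}$. Restrict the inner integral to those $h$ with
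\[
|X_r+\sigma(r,X_r)h-\chi_r^{t,y}|\le\tau^{1/\alpha}.
\]
These $h$ fill a set of volume $\asymp\tau^{d/\alpha}$. For small $\tau$, the integrand is $\gtrsim\tau^{-d/\alpha}$ on this set by \eqref{near}. Lemma \ref{lem:flow} provides $N'=N'(\Theta)$ such that, when $U\ge N'$, all these $h$ satisfy $|h|\asymp|z|$ and $|h|>N\tau^{1/\alpha}$. Thus $\hp^{(\alpha)}\gtrsim(2-\alpha)\tau|z|^{-d-\alpha}$ when $U\ge N'$. For $U\le N'$ we use \eqref{near}. This proves \eqref{jump} for $\tau\le\tau_*$, with some $\tau_*=\tau_*(\Theta)\le\tau_2$.

For $\tau>\tau_*$, put $r=s+\tau_*/2$. By \eqref{near}, $X_r$ lies within $(r-s)^{1/\alpha}$ of $\theta_{s,r}(x)$ with probability $\gtrsim1$. For $w$ in this ball, Lemma \ref{lem:flow} gives
\[
\varrho_\alpha(t-r,y-\theta_{r,t}(w))\gtrsim\varrho_\alpha(\tau,z).
\]
The Chapman--Kolmogorov equation therefore extends the range of validity of \eqref{jump} by $\tau_*/2$. At most $2T/\tau_*$ repetitions are needed.

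\smallskip\noindent{\bf(Step 3)} If $\alpha\le3/2$, then $G_{\alpha,1}\lesssim(2-\alpha)\varrho_\alpha$, and \eqref{jump} suffices. Let $\alpha>3/2$ and $\alpha^*=\alpha/(\alpha-1)\in[2,3]$. Put $n=n_0\lceil U^{\alpha^*}\rceil$, $h=\tau/n$ and $t_i=s+ih$. Define $x_0=x,x_1,\dots,x_n=y$ by
\[
\vartheta_{t_i}(x_i)=\vartheta_s(x)+\tfrac in\big(\vartheta_t(y)-\vartheta_s(x)\big).
\]
By Lemma \ref{lem:flow}(c), consecutive right-hand sides differ by $\lesssim U\tau^{1/\alpha}/n\le h^{1/\alpha}$. So if $|w_i-x_i|\le h^{1/\alpha}$ for all $i$, the value of $U$ at $(t_i,t_{i+1};w_i,w_{i+1})$ is at most a constant $N_1$, independent of $n_0$. Choose $n_0=\lceil T/\tau_{N_1}\rceil$. Then \eqref{near} and the Chapman--Kolmogorov equation give
\[
\hp^{(\alpha)}\ge c^nh^{-d/\alpha}\ge\tau^{-d/\alpha}\exp(-C_1U^{\alpha^*}).
\]
Since $\alpha^*-2\le2(2-\alpha)$, the mean value theorem yields
\[
\exp(-C_1U^2)\le\exp(-C_1U^{\alpha^*})+C(2-\alpha)U^{-d-2}.
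\]
Hence $G_{\alpha,2C_1}\lesssim\hp^{(\alpha)}+(2-\alpha)\varrho_\alpha\lesssim\hp^{(\alpha)}$, by \eqref{jump}. After decreasing $\lambda$, \eqref{two} is proved.

\subsection{Estimates of $\hp^{(\alpha)}-\hp^{(2)}$}\label{ss:diff}
Fix $(s,t;x,y)$ and write $f(a)=\hp^{(a)}(s,t;x,y)$. Below, $\lambda''$ denotes a positive constant that may decrease from line to line. We absorb powers of $\ln U$ into Gaussian factors by decreasing it.

\smallskip\noindent{\bf(Step 1: upper bound)} If $(2-\alpha)\ell\ge1$, then $\omega_\alpha=1$, and the upper bound in \eqref{diff} follows from \eqref{two}. Otherwise $\tau^{1/a}\asymp\tau^{1/\alpha}$ for $a\in[\alpha,2]$. With $U=U_\alpha$, it follows that $U_a\asymp U$, $\Lambda_a\asymp\Lambda_\alpha$ and $\varrho_a\asymp U^{\alpha-a}\varrho_\alpha$. So \eqref{der} gives
\[
|f'(a)|\lesssim\ell\,G_{\alpha,\lambda''}+\big(1+(2-\alpha)\ln U\big)U^{\alpha-a}\varrho_\alpha .
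\]
Since $\int_\alpha^2U^{\alpha-a}\dif a\le(2-\alpha)\wedge(\ln U)^{-1}$, integration yields
\[
|f(\alpha)-f(2)|\lesssim(2-\alpha)\big(\ell\,G_{\alpha,\lambda''}+\varrho_\alpha\big).
\]

\smallskip\noindent{\bf(Step 2: lower bound)} Let $h=h_0/\Lambda_2$, where $h_0\le1\wedge(2-\alpha_0)$ will be fixed below. If $2-\alpha\ge h$, then $1\le(2-\alpha)\Lambda_2/h_0$, and so
\[
f(2)\lesssim G_{2,\lambda}\lesssim h_0^{-1}\omega_\alpha G_{2,\lambda''}.
\]
The lower bound in \eqref{diff} then follows from \eqref{jump}.

Suppose $2-\alpha<h$, so that $\omega_\alpha=(2-\alpha)\ell$. For $a\in[2-h,2]$ we have $\tau^{1/a}\asymp\tau^{1/2}$ and $U_2^{2-a}\le\e$. Therefore $\varrho_a\asymp\varrho_2$, $\Lambda_a\asymp\Lambda_2$ and $G_{a,\lambda}\lesssim G_{2,\lambda''}$, with constants independent of $h_0$. By \eqref{der},
\[
\sup_{[2-h,2]}|f''|\lesssim\Lambda_2^2G_{2,\lambda''}+\Lambda_2\varrho_2 .
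\]
Both difference quotients below are values of $-f'$ on $[2-h,2]$. Applying \eqref{two} at the indices $2-h$ and $2$, we get
\[
\frac{f(\alpha)-f(2)}{2-\alpha}\ge\frac{f(2-h)-f(2)}h-h\sup_{[2-h,2]}|f''|\ge(c-Ch_0)\varrho_2-Ch_0^{-1}\Lambda_2G_{2,\lambda''}.
\]
Fix $h_0\le c/(2C)$ and absorb $\ln U_2$ into the Gaussian factor. Since $\varrho_2\asymp\varrho_\alpha$ here, \eqref{diff} follows.

\smallskip\noindent{\bf(Step 3: near the diagonal)} Let $\tau\le r_0\le\e^{-1}$, $|z|\le r_0\tau^{1/\alpha}$ and $a\in[\alpha,2]$. Then $u=\tau^{-1/a}\zeta$ satisfies $|u|\lesssim r_0$. Differentiating $\hp_0=\tau^{-d/a}g^{(a)}(1,\tau^{-1/a}\zeta)$ gives
\[
-\p_a\hp_0=\tau^{-d/a}\Big[\frac{|\ln\tau|}{a^2}\big(d\,g^{(a)}+u\cdot\nabla g^{(a)}\big)-\p_ag^{(a)}\Big](1,u).
\]
For small $r_0$, Lemma \ref{lem:pos} and \eqref{fr1} show that the bracket is at least $c|\ln\tau|-C$. By \eqref{rem}, $|\p_a(\hp^{(a)}-\hp_0)|\lesssim\tau^{\eta/2}\ell\,\tau^{-d/a}$. After decreasing $r_0$,
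\[
-f'(a)\gtrsim|\ln\tau|\,\tau^{-d/a}\asymp-\p_a\tau^{-d/a}.
\]
Thus $f(\alpha)-f(2)\gtrsim\tau^{-d/\alpha}-\tau^{-d/2}\asymp\omega_\alpha\tau^{-d/\alpha}$. This is \eqref{diag}, and Theorem \ref{thm:main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:tv}]
Integrating \eqref{diff} and using $2-\alpha\le2\omega_\alpha$ gives the upper bound $C\omega_\alpha$. For $\tau\le r_0$, the lower bound follows by integrating \eqref{diag}. For $r_0\le\tau\le T$ we have $\omega_\alpha\asymp2-\alpha$. The left side of \eqref{diff} is then $\gtrsim(2-\alpha)|z|^{-d-2}$ outside a fixed ball, and we integrate over that region. The other assertions follow from Taylor's formula, \eqref{der} and $\int M^{(k)}_{a,\lambda}\dif z\lesssim\ell^k$.
\end{proof}

\section{Exact convergence rate: Proof of Theorem \ref{thm:inv}}\label{sec:inv}

Let $P_t^{(\alpha)}$ be the semigroup and $\la x\ra=(1+|x|^2)^{1/2}$. Put $Q=(2-\alpha)/(\alpha-p)$ for $\alpha<2$, and $Q=0$ for $\alpha=2$. Testing $(\mathbf H_b^{\rm diss})$ on unit vectors gives $|b(0)|\le c_1+\kappa$. Hence $|\theta_{0,h}(x)|\lesssim\la x\ra$ for $h\le2$.

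As in \cite{LRW}, the upper bound combines a fixed-time comparison with Harris's theorem. We use the following form \cite[Theorems 1.2 and 1.3]{HM}. Let $P$ be a Markov kernel and $V\ge1$, and suppose that $PV\le a_1V+a_2$ with $a_1<1$. Suppose also that $P(x,\cdot)\ge a_3\pi_0$ on $\{V\le a_4\}$, where $\pi_0$ is a probability measure, $a_3>0$ and $a_4>2a_2/(1-a_1)$. Then $P$ has a unique invariant probability measure, this measure integrates $V$, and
\begin{equation}\label{harris}
\|\pi P^n\|_{\var,V}\le C\rho^n\|\pi\|_{\var,V}\qquad\text{whenever }\pi(\R^d)=0 .
\end{equation}
Here $C$ and $\rho<1$ depend only on $a_1,\dots,a_4$.

\begin{lemma}\label{lem:lyap}
Fix $p_*\in(0,\alpha_0)$. Let $p\in[p_*,\alpha)$ if $\alpha<2$, and $p\in[p_*,4]$ if $\alpha=2$. With constants that depend also on $p_*$,
\begin{equation}\label{lyap}
P_t^{(\alpha)}\la\cdot\ra^p(x)\le\e^{-ct}\la x\ra^p+C(1+Q),\qquad t\ge0 .
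\end{equation}
The measure $\mu^{(\alpha)}$ exists and is unique, and \eqref{harris} holds for $P=P_h^{(\alpha)}$, $h\in[1,2]$ and $V=V_p$. For $\alpha=2$ its constants are uniform in $h$ and $p$, and $\mu^{(2)}(V_4)\lesssim1$.
\end{lemma}

\begin{proof}
Dissipativity gives $b\cdot\nabla\la x\ra^p\le-pc_0\la x\ra^p+C\la x\ra^{p-2}$. For $\alpha=2$, the second-order term is $O(\la x\ra^{p-2})$.

Let $\alpha<2$. The symmetric second difference of $\la\cdot\ra^p$ at $x$ with increment $\sigma(x)h$ is $O(\la x\ra^{p-2}|h|^2)$ if $|h|\le\la x\ra/(2\sqrt\kappa)$, and $O(|h|^p)$ otherwise. By \eqref{levy}, the nonlocal term is $\lesssim(1+Q)\la x\ra^{p-\alpha}\le1+Q$.

In both cases $\sL\la x\ra^p\le-c\la x\ra^p+C(1+Q)$. It\^o's formula, localization and Fatou's lemma give \eqref{lyap}. The lower bound in \eqref{two} supplies the minorization on every ball, so Harris's theorem applies. By uniqueness, the invariant measure of $P_1^{(\alpha)}$ is invariant for the whole semigroup. The moment bound follows from \eqref{lyap}.
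\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
{\bf(Step 1: upper bounds)} Let $\alpha<2$ and $\alpha_0/2\le p<\alpha$. For $h\in[1,2]$, \eqref{diff} gives $|\hp^{(\alpha)}-\hp^{(2)}|(0,h;x,y)\lesssim(2-\alpha)\la z\ra^{-d-\alpha}$. Hence
\[
\|\delta_x(P_h^{(\alpha)}-P_h^{(2)})\|_{\var,V_p}\lesssim(2-\alpha)\Big(V_p(x)+\frac1{\alpha-p}\Big).
\]
Write $t\ge1$ as $nh$ with $h\in[1,2]$. Then
\[
\delta_x(P_t^{(\alpha)}-P_t^{(2)})=\sum_{i=0}^{n-1}\delta_xP^{(\alpha)}_{ih}\big(P_h^{(\alpha)}-P_h^{(2)}\big)\big(P_h^{(2)}\big)^{n-1-i}.
\]
Apply \eqref{lyap} to the first factor, noting that $1+Q\le2/(\alpha-p)$, and apply \eqref{harris} to the last factor. Summing the geometric series proves (ii). Taking $x=0$ and $t\to\infty$ gives the upper bound in (i). For $p<\alpha_0/2$, use $V_p\le2V_{\alpha_0/2}$ and $\alpha-p\asymp1$.

\smallskip\noindent{\bf(Step 2: lower bound)} Let $0\le p<\alpha<2$. Write $P^{(\alpha)}=P_1^{(\alpha)}$ and $\mathsf d=\|\mu^{(\alpha)}-\mu^{(2)}\|_{\var,V_p}$. By invariance,
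\[
\pi:=\mu^{(2)}(P^{(\alpha)}-P^{(2)})=(\mu^{(\alpha)}-\mu^{(2)})(I-P^{(\alpha)}).
\]
By \eqref{two}, $P^{(\alpha)}V_p\lesssim(1+Q)V_p$. Thus $\|\pi\|_{\var,V_p}\lesssim(1+Q)\mathsf d$.

Test $\pi$ against $f(y)=|y|^p\mathbf 1_{|y|>N}$, with $N\ge1$. By \eqref{diff},
\[
\pi(f)\ge(2-\alpha)\int\mu^{(2)}(\dif x)\int f(y)\big(c\la z\ra^{-d-\alpha}-C\e^{-\lambda|z|^2}\big)\dif y .
\]
Since $\mu^{(2)}(V_4)\lesssim1$, half of the mass of $\mu^{(2)}$ lies in a fixed ball. This bounds the positive term from below. For the negative term, use $f(y)\le N^{p-4}|y|^4$ and the same moment bound. We obtain
\[
\pi(f)\ge(2-\alpha)\Big(\frac{c'N^{p-\alpha}}{\alpha-p}-C'N^{p-4}\Big)\ge QN^{p-\alpha}\big(c'-2C'N^{-2}\big).
\]
A fixed large $N$ gives $\pi(f)\gtrsim Q$, and so $\mathsf d\gtrsim Q/(1+Q)$.

On the other hand, $|y|\ge|z|$ on the half-space $z\cdot\theta_{0,1}(x)\ge0$. Therefore \eqref{jump} gives
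\[
\mu^{(\alpha)}(V_p)\ge\inf_xP^{(\alpha)}V_p(x)\gtrsim Q .
\]
As $\mu^{(2)}(V_p)\lesssim1$, we also have $\mathsf d\ge cQ-C$. Using the first bound for $Q\le2C/c$ and the second otherwise, we get $\mathsf d\gtrsim Q$.

\smallskip\noindent{\bf(Step 3: smoothness)} This is a linear response argument in the spirit of \cite{HMa}. Fix $p\in(0,\alpha_0)$, and let $\mathcal M_p$ be the Banach space of signed measures with norm $\|\cdot\|_{\var,V_p}$. By \eqref{der},
\[
\sup_{\alpha\in[\alpha_0,2]}\int V_p(y)\,|\p_\alpha^k\hp^{(\alpha)}(0,1;x,y)|\,\dif y\le C_{k,p}V_p(x).
\]
By Taylor's formula, $\alpha\mapsto P^{(\alpha)}$ is $C^\infty$ in the operator norm of $\mathcal M_p$.

Define $\pi\Pi=\pi(\R^d)\delta_0$. The operator $I-P^{(\alpha)}+\Pi$ preserves total mass. On measures of mass zero it equals $I-P^{(\alpha)}$, which is invertible there by \eqref{harris}. Hence it is invertible on $\mathcal M_p$, and
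\[
\mu^{(\alpha)}=\delta_0\big(I-P^{(\alpha)}+\Pi\big)^{-1}.
\]
Operator inversion is smooth, so $\alpha\mapsto\mu^{(\alpha)}$ is $C^\infty$. Its derivative at $2$ is nonzero by the lower bound in (i).
\end{proof}

\end{document}
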